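\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Morse-Novikov cohomology of Inoue surfaces]
{Morse-Novikov cohomology of Inoue surfaces from one group relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Otiman's computation of the Morse-Novikov
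cohomology of the Inoue surfaces $\cS^0$, $\cS^+$, $\cS^-$, for every closed
one-form. One relation in the deck group turns the first cohomology group
into an eigenspace of the defining matrix. Duality and the Euler
characteristic give the other groups. We use Stokes' formula to identify the
generators, to classify the locally conformally K\"ahler and taming forms on
$\cS^0$, and to exclude exact ones on Inoue surfaces and Oeljeklaus-Toma
manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed real one-form $\vartheta$ on a manifold $M$ defines a differential
\[
d_\vartheta:=d-\vartheta\wedge\cdot
\]
on real forms. Its cohomology $H^\bullet_\vartheta(M)$ is the
\emph{Morse-Novikov cohomology}, and we write
$b^k_\vartheta:=\dim H^k_\vartheta(M)$. Since
$d_{\vartheta+dF}=e^F d_\vartheta\, e^{-F}$, these numbers depend only on the
de Rham class of $\vartheta$.

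The groups $H^\bullet_\vartheta(M)$ are those of a local system of rank one,
so the following textbook facts apply (see \cite{d}, \cite{hr}).

\begin{proposition}\label{standard}
Let $M$ be a compact connected oriented $n$-manifold. Then:
\begin{enumerate}
\item $b^0_\vartheta=0$ if $\vartheta$ is not exact;
\item $b^k_\vartheta=b^{n-k}_{-\vartheta}$ (Poincar\'e duality);
\item $\sum_k(-1)^kb^k_\vartheta=\chi(M)$.
\end{enumerate}
\end{proposition}

For (1), a nonzero solution of $dF=F\vartheta$ has no zeros, and then
$\vartheta=d\ln|F|$. For (3), the cochain complex of a triangulation has one
generator per simplex, whatever $\vartheta$ is. In particular, if $n=4$ and
$\vartheta$ is not exact, everything is decided in degree one:
\begin{equation}\label{four}
b^0_\vartheta=b^4_\vartheta=0,\qquad b^3_\vartheta=b^1_{-\vartheta},\qquad
b^2_\vartheta=\chi(M)+b^1_\vartheta+b^1_{-\vartheta}.
\end{equation}

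We shall also use the identity
$d(\varphi\wedge\psi)=d_\vartheta\varphi\wedge\psi
+(-1)^{\deg\varphi}\varphi\wedge d_{-\vartheta}\psi$.
For forms of complementary degrees, it gives by Stokes' formula
\begin{equation}\label{stokes}
\int_M\varphi\wedge\psi=0\quad\text{if $\varphi$ is $d_\vartheta$-exact and
$\psi$ is $d_{-\vartheta}$-closed.}
\end{equation}

In \cite{o}, Otiman computed the Morse-Novikov cohomology of the Inoue
surfaces, found generators, and determined the Lee classes of $\cS^0$. She
used the Mayer-Vietoris sequence of a fibration over the circle, twisted
Hodge theory, averaging on solvmanifolds and the degree of flat line bundles.
The cohomology can also be obtained from Lie algebra cohomology, through the
theorems of Hattori and Mostow (\cite{m}, \cite{aot}), from the Leray-Serre
spectral sequence (\cite{io}, for $\cS^0$), or from a Wang-type exact sequence
valid for all mapping tori (\cite[Proposition A]{ge},
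\cite[Appendix B]{bw}). Each of these routes needs either a comparison
theorem for solvmanifolds, or the cohomology of the three-dimensional fiber
and its monodromy in every degree.

The aim of this note is to prove the same results with less. By \eqref{four}
only one-forms matter, and a closed one-form on the universal cover is the
differential of a function. Evaluating that function on one relation of the
deck group gives the answer (Lemma \ref{key}). We need no fibration, no exact
sequence, no cohomology of a fiber and no Hodge theory, and the same lines
serve for all three families.

The statements are not new, and the ideas have precedents. The reduction
\eqref{four} is used by Apostolov and Dloussky in \cite{ad2} to treat
blow-ups. Lemma \ref{key} is a hands-on form of the degree one part of the
Wang sequence. Its mechanism is the one by which Burde \cite{bu} and de Rham
\cite{dr} related affine representations of knot groups to the Alexander
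polynomial. The integration by parts which fixes the Lee class in Lemma
\ref{positive} is taken from \cite{ad2}. Our contribution is to show that
these elementary steps suffice for the whole computation, generators
included.

Section 2 fixes the terminology. Section 3 treats $\cS^0$, the main results
being Theorems \ref{s0} and \ref{unique}. Section 4 treats $\cS^\pm$ and the
nonexistence of exact forms. Section 5 briefly covers the other surfaces
considered in \cite{o}.

\section{Locally conformally symplectic and locally conformally K\"ahler
manifolds}

\begin{definition}
A nondegenerate two-form $\omega$ is \emph{locally conformally symplectic}
(LCS) if $d_\vartheta\omega=0$ for a closed one-form $\vartheta$, its
\emph{Lee form}. On a complex manifold $(M,J)$, a two-form $\omega$
\emph{tames} $J$ if $\omega(X,JX)>0$ for all tangent vectors $X\neq0$. A
taming LCS form of type $(1,1)$ is \emph{locally conformally K\"ahler} (LCK).
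\end{definition}

As in \cite{ad1}, we denote by
$\mathcal{C}(M)\subset\mathcal{T}(M)\subset H^1_{dR}(M)$ the sets of Lee
classes of LCK forms and of taming LCS forms. Multiplying $\omega$ by $e^F$
adds $dF$ to the Lee form and preserves type, taming and twisted exactness.
We are therefore free to choose the Lee form within its class.

\begin{definition}
An LCK form is \emph{with potential} if its lift to a covering equals
$dd^cF/F$, where $F$ is a positive function which each deck transformation
multiplies by a constant.
\end{definition}

\begin{remark}\label{potential}
Such a form is $d_\vartheta$-exact. Indeed, $\vartheta=-dF/F$ and $d^cF/F$
both descend to $M$, and $\omega=d_\vartheta(d^cF/F)$.
\end{remark}

\section{Morse-Novikov cohomology of the Inoue surface $\cS^0$}

\subsection{Description of the surface}\label{description}
Let $w=u+\ii t$ and $z=x+\ii y$ be the coordinates on $\H\times\C$, with
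$t>0$. Let $A\in\mathrm{SL}_3(\Z)$ have eigenvalues $\alpha>1$ and
$\beta\neq\bar\beta$. Choose a real eigenvector $(a_i)$ for $\alpha$ and an
eigenvector $(b_i)$ for $\beta$. Then $\cS^0$ is the quotient of
$\H\times\C$ by the group generated by
\[
g_0(w,z)=(\alpha w,\beta z),\qquad g_i(w,z)=(w+a_i,z+b_i),\quad i=1,2,3.
\]
The action is free, properly discontinuous and cocompact \cite{in}. The map
$g_0g_ig_0^{-1}$ is the translation by $(\alpha a_i,\beta b_i)$, so
\[
g_0g_ig_0^{-1}=g_1^{A_{i1}}g_2^{A_{i2}}g_3^{A_{i3}}.
\]

Thus, with $m=3$ and $L:=\langle g_1,g_2,g_3\rangle$, the surface $S=\cS^0$
has the two properties below. We single them out because $\cS^\pm$ share
them.
\begin{enumerate}
\item[(a)] $S$ is a compact surface with universal cover $\H\times\C$. Its
deck group is generated by an element $g_0$, acting on $w$ by
$w\mapsto\alpha w$ with $\alpha>1$, and a subgroup $L$, acting on $w$ by real
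translations.
\item[(b)] There are $g_1,\dots,g_m\in L$ with $g_0g_ig_0^{-1}\in L$, and an
$m\times m$ matrix $A$, such that every homomorphism $P:L\to\R$ is determined
by $P(g_1),\dots,P(g_m)$ and satisfies
$P(g_0g_ig_0^{-1})=\sum_jA_{ij}P(g_j)$.
\end{enumerate}

By (a), the forms
\[
\theta:=\frac{dt}{t},\qquad\eta:=\frac{du}{t},\qquad
\Phi:=\eta\wedge\theta=d\eta
\]
descend to $S$. Since $\theta$ has no zeros, it is not exact and
$\chi(S)=0$. We use the same letter for a form and its lift. On the cover,
$d_{\lambda\theta}=t^\lambda\,d\,t^{-\lambda}$ for every $\lambda\in\R$.

\subsection{Computation of the Morse-Novikov cohomology}
The computation rests on the following lemma.

\begin{lemma}\label{key}
Let $S$ satisfy {\rm (a)} and {\rm (b)}. For $\lambda\neq0$ there is a linear
injection
\[
v:H^1_{\lambda\theta}(S)\hookrightarrow\Ker(A-\alpha^{-\lambda}I).
\]
If $1$ is not an eigenvalue of $A$, then $H^1_{dR}(S)=\R[\theta]$.
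\end{lemma}

\begin{proof}
Let $\lambda\in\R$, put $\mu:=\alpha^{-\lambda}$, and let $\xi$ be a
$d_{\lambda\theta}$-closed one-form on $S$. Then $t^{-\lambda}\xi=df$ for a
function $f$ on $\H\times\C$. The form $df$ is $L$-invariant and
$g_0^*df=\mu\,df$, so
\[
f\circ g=f+P(g)\quad(g\in L),\qquad f\circ g_0=\mu f+k,
\]
for a homomorphism $P:L\to\R$ and a constant $k$. The column vector
$v(\xi):=(P(g_i))_{1\le i\le m}$ does not depend on the choice of $f$ and is
linear in $\xi$. Composing $f$ with both sides of
$(g_0g_ig_0^{-1})\,g_0=g_0\,g_i$ gives
\[
\mu f+k+P(g_0g_ig_0^{-1})=\mu f+k+\mu P(g_i).
\]
By (b), this says that $Av(\xi)=\mu v(\xi)$.

If $\xi=d_{\lambda\theta}F$ on $S$, we may take $f=t^{-\lambda}F$, which is
$L$-invariant, so $v(\xi)=0$. Conversely, suppose $v(\xi)=0$. Then $P=0$, so
$f$ is $L$-invariant. If $\lambda\neq0$, adding $k/(\mu-1)$ to $f$ makes
$k=0$. Then $t^\lambda f$ descends to $S$ and
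$\xi=d_{\lambda\theta}(t^\lambda f)$.

If $\lambda=0$ and $1$ is not an eigenvalue, then $v(\xi)=0$ automatically.
Now $f-k\log_\alpha t$ descends to $S$, so $[\xi]\in\R[\theta]$.
\end{proof}

\begin{theorem}\label{s0}
Every closed one-form on $\cS^0$ is cohomologous to some $\lambda\theta$, and
\[
(b^0_{\lambda\theta},\dots,b^4_{\lambda\theta})=
\begin{cases}
(0,0,1,1,0)&\text{if }\lambda=1,\\
(0,1,1,0,0)&\text{if }\lambda=-1,\\
(0,0,0,0,0)&\text{if }\lambda\neq0,\pm1.
\end{cases}
\]
\end{theorem}

\begin{proof}
The only positive eigenvalue of $A$ is $\alpha$, and it is simple. Lemma
\ref{key} gives the first assertion, as well as $b^1_{\lambda\theta}=0$ for
$\lambda\neq0,-1$ and $b^1_{-\theta}\le1$. The form $\eta=t^{-1}du$ is
$d_{-\theta}$-closed, with $f=u$ and $v(\eta)=(a_i)\neq0$. Hence
$b^1_{-\theta}=1$. Now apply \eqref{four}.
\end{proof}

For $\lambda=0$, Proposition \ref{standard} (2) and (3) give the ordinary
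Betti numbers $(1,1,0,1,1)$.

\subsection{Generators for $H^2_\theta(\cS^0)$ and $H^3_\theta(\cS^0)$}
Both generators are detected by the integral which Apostolov and Dloussky use
in \cite{ad2} to determine the Lee class.

\begin{lemma}\label{positive}
Let $S$ satisfy {\rm (a)}, and let $\omega$ be a $d_{\lambda\theta}$-closed
two-form taming $J$. Then $\int_S\omega\wedge\Phi>0$ and $\lambda=1$. Moreover,
the classes $[\omega]\in H^2_\theta(S)$ and
$[\theta\wedge\omega]\in H^3_\theta(S)$ are nonzero.
\end{lemma}

\begin{proof}
We have
$\omega\wedge\Phi=t^{-2}\,\omega(\partial_x,J\partial_x)\,
du\wedge dt\wedge dx\wedge dy$, so the integral is positive. Since
$d_{-\lambda\theta}\eta=(1-\lambda)\Phi$, formula \eqref{stokes} gives
$(1-\lambda)\int_S\omega\wedge\Phi=0$, whence $\lambda=1$.

The form $\theta\wedge\omega$ is $d_\theta$-closed, since
$d_\theta(\theta\wedge\omega)=-\theta\wedge d_\theta\omega$. The forms $\Phi$
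and $\eta$ are $d_{-\theta}$-closed, and
\[
\int_S\Phi\wedge\omega=\int_S\eta\wedge(\theta\wedge\omega)>0.
\]
By \eqref{stokes}, neither $\omega$ nor $\theta\wedge\omega$ is
$d_\theta$-exact.
\end{proof}

Tricerri's form \cite{t} is, up to a constant factor,
\[
\omega_0:=\Phi+t\,dx\wedge dy.
\]
It descends to $\cS^0$ because $\alpha|\beta|^2=\det A=1$. It is a positive
$(1,1)$-form with $d\omega_0=\theta\wedge\omega_0$. Theorem \ref{s0} and Lemma
\ref{positive} therefore give:

\begin{proposition}\label{gen0}
$H^2_\theta(\cS^0)=\R[\omega_0]$ and
$H^3_\theta(\cS^0)=\R[\theta\wedge\omega_0]$.
\end{proposition}

\subsection{Classification of LCK structures on $\cS^0$}

\begin{theorem}\label{unique}
We have $\mathcal{C}(\cS^0)=\mathcal{T}(\cS^0)=\{[\theta]\}$. Every taming LCS
form on $\cS^0$, and in particular every LCK form, equals
$e^F(\rho\,\omega_0+d_\theta\xi)$ for a function $F$, a one-form $\xi$ and a
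constant $\rho>0$.
\end{theorem}

\begin{proof}
The form $\omega_0$ shows that $[\theta]\in\mathcal{C}(\cS^0)$. Let $\omega$
be a taming LCS form. By Theorem \ref{s0}, its Lee form is $\lambda\theta+dF$.
Lemma \ref{positive}, applied to $e^{-F}\omega$, gives $\lambda=1$. By
Proposition \ref{gen0}, $e^{-F}\omega=\rho\,\omega_0+d_\theta\xi$. Integrating
against $\Phi$ and using \eqref{stokes}, we find $\rho>0$.
\end{proof}

\section{Morse-Novikov cohomology of the Inoue surfaces $\cS^+$ and $\cS^-$}

\subsection{The complex surfaces $\cS^\pm$}
Let $A\in\mathrm{GL}_2(\Z)$ have eigenvalues $\alpha>1$ and $\pm1/\alpha$,
with real eigenvectors $(a_i)$ and $(b_i)$. The upper sign always refers to
$\cS^+$ and the lower one to $\cS^-$. Fix integers $p_1$, $p_2$ and $r\neq0$,
and a number $z_0\in\C$, with $z_0=0$ for $\cS^-$. Then $\cS^\pm$ is the
quotient of $\H\times\C$ by the group generated by
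\begin{align*}
g_0(w,z)&=(\alpha w,\ \pm z+z_0),\\
g_i(w,z)&=(w+a_i,\ z+b_iw+c_i),\qquad i=1,2,\\
g_3(w,z)&=\bigl(w,\ z+(b_1a_2-b_2a_1)/r\bigr).
\end{align*}
The real constants $c_i$ are chosen so that the second of the relations
\[
g_1^{-1}g_2^{-1}g_1g_2=g_3^r,\qquad
g_0g_ig_0^{-1}=g_1^{A_{i1}}g_2^{A_{i2}}g_3^{p_i}\quad(i=1,2)
\]
holds; the first holds for any choice. The action is again free, properly
discontinuous and cocompact \cite{in}.

By the first relation, every homomorphism from
$L:=\langle g_1,g_2,g_3\rangle$ to $\R$ vanishes on $g_3$. So (a) and (b) of
Subsection \ref{description} hold, with $m=2$.

Put $\varepsilon:=\Im z_0/\ln\alpha$ and $h:=(y-\varepsilon\ln t)/t$. Then
\[
h\circ g_0=\pm h/\alpha,\qquad h\circ g_i=h+b_i\quad(i=1,2),\qquad
h\circ g_3=h.
\]
It follows that the one-forms
\[
\zeta:=t\,dh,\qquad\kappa:=dx-h\,du
\]
are $L$-invariant, and that $g_0$ multiplies both by $\pm1$. They descend to
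$\cS^+$, and $\kappa\wedge\zeta$ descends to both surfaces.

\begin{theorem}\label{spm}
Every closed one-form on $\cS^\pm$ is cohomologous to some $\lambda\theta$.
For $\cS^-$, the numbers $b^k_{\lambda\theta}$ are those of Theorem \ref{s0}.
For $\cS^+$, with any $z_0\in\C$,
\[
(b^0_{\lambda\theta},\dots,b^4_{\lambda\theta})=
\begin{cases}
(0,1,2,1,0)&\text{if }\lambda=\pm1,\\
(0,0,0,0,0)&\text{if }\lambda\neq0,\pm1.
\end{cases}
\]
\end{theorem}

\begin{proof}
For $\cS^-$ the only positive eigenvalue is $\alpha$, and the proof of Theorem
\ref{s0} applies unchanged. For $\cS^+$ there is one more simple eigenvalue,
$1/\alpha$, which corresponds to $\lambda=1$. The form $\zeta=t\,dh$ is
$d_\theta$-closed with $v(\zeta)=(b_i)\neq0$. Hence
$b^1_\theta=b^1_{-\theta}=1$, and $b^1_{\lambda\theta}=0$ for all other
$\lambda\neq0$. Now apply \eqref{four}.
\end{proof}

\subsection{Generators for $H^k_\theta(\cS^\pm)$}
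Since $d\kappa=du\wedge dh$, both $\kappa\wedge dh$ and $\kappa\wedge du$ are
closed. Equivalently, $d_\theta(\kappa\wedge\zeta)=0$ and
$d_{-\theta}(\kappa\wedge\eta)=0$. In particular,
\[
\omega_0:=(1+\varepsilon^2)\,\Phi+\kappa\wedge\zeta
\]
is $d_\theta$-closed. To see that it tames $J$, note that
\[
\eta+\ii\theta=dw/t,\qquad\kappa+\ii(\zeta+\varepsilon\theta)=dz-h\,dw
\]
form a basis of $(1,0)$-forms. If they take the values $W$ and $Z$ on a vector
$X\neq0$, then
\[
\omega_0(X,JX)=(1+\varepsilon^2)|W|^2+|Z|^2-\varepsilon\Re(W\bar Z)>0.
\]
When $\varepsilon=0$, the form $\omega_0$ has type $(1,1)$ and is Tricerri's
LCK form \cite{t}, up to a constant factor.

\begin{proposition}\label{genpm}
On both surfaces, $H^3_\theta=\R[\theta\wedge\omega_0]$. Moreover,
\[
H^2_\theta(\cS^-)=\R[\omega_0],\qquad H^1_\theta(\cS^+)=\R[\zeta],\qquad
H^2_\theta(\cS^+)=\R[\omega_0]\oplus\R[\theta\wedge\zeta].
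\]
\end{proposition}

\begin{proof}
After Theorem \ref{spm}, its proof and Lemma \ref{positive}, it only remains
to show that $[\omega_0]$ and $[\theta\wedge\zeta]$ are independent on
$\cS^+$. Suppose that $\rho\,\omega_0+\rho'\,\theta\wedge\zeta$ is
$d_\theta$-exact, and use \eqref{stokes} twice. Integrating against $\Phi$
gives $\rho=0$, because $\theta\wedge\Phi=0$. Integrating against
$\kappa\wedge\eta$ then gives $\rho'=0$, because
$\theta\wedge\zeta\wedge\kappa\wedge\eta$ has no zeros.
\end{proof}

\begin{remark}
We also recover the Lee classes of $\cS^\pm$, found in \cite{ad1}. Lemma
\ref{positive} and the form $\omega_0$ give
$\mathcal{T}(\cS^\pm)=\{[\theta]\}$, and
$\mathcal{C}(\cS^\pm)=\{[\theta]\}$ when $\varepsilon=0$. On $\cS^+$ we have
\[
d_{-\theta}\kappa=t^{-1}\Im(dw\wedge dz)-\varepsilon\Phi .
\]
So an LCK form $\omega$ with Lee form $\theta$ satisfies
$\varepsilon\int\omega\wedge\Phi=0$, by \eqref{stokes} and its type. Thus
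$\mathcal{C}(\cS^+)=\emptyset$ for $z_0\notin\R$, which is a theorem of
Belgun \cite{b}.
\end{remark}

\subsection{Nonexistence of LCK metrics with potential}

\begin{corollary}
On an Inoue surface, no $d_\vartheta$-exact two-form tames $J$, for any closed
one-form $\vartheta$. In particular, there is no LCK metric with potential.
\end{corollary}

\begin{proof}
After a conformal change we may assume $\vartheta=\lambda\theta$. Apply Lemma
\ref{positive} and Remark \ref{potential}.
\end{proof}

The form $\Phi$ has an analogue on Oeljeklaus-Toma manifolds \cite{ot}. These
are compact quotients $M=(\H^s\times\C^l)/(U\ltimes\mathcal{O}_K)$, with
$s,l\ge1$. We write $w_j=u_j+\ii t_j$ and $z_k=x_k+\ii y_k$ for the
coordinates. The group $\mathcal{O}_K$ acts by translations, which are real in
the $w_j$. The group $U$ acts by diagonal matrices, whose first $s$ entries
identify it with a lattice in $(\R_{>0})^s$. It is shown in \cite{ot} that
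$b_1(M)=s$, so the classes of the forms $dt_j/t_j$ are a basis of
$H^1_{dR}(M)$.

\begin{proposition}[cf.\ \cite{o}, \cite{io}]
On an Oeljeklaus-Toma manifold, no $d_\vartheta$-exact two-form tames $J$, for
any closed one-form $\vartheta$.
\end{proposition}

\begin{proof}
We may assume $\vartheta=\sum_j\lambda_j\,dt_j/t_j$. The form
\[
\Theta_0:=\bigwedge_{j=1}^s(du_j\wedge dt_j)\wedge
\bigwedge_{k=2}^l(dx_k\wedge dy_k)
\]
is translation invariant, and $U$ multiplies it by a positive character. As
$U$ is a lattice, this character is the restriction of a monomial
$R=\prod_jt_j^{e_j}$ with $e_j\in\R$. So $\Theta:=\Theta_0/R$ descends to $M$.
It is divisible by every $dt_j$, hence $d_{-\vartheta}\Theta=0$. If $\omega$
tames $J$, then $\omega(\partial_{x_1},\partial_{y_1})>0$, so
$\int_M\omega\wedge\Theta>0$. By \eqref{stokes}, $\omega$ is not
$d_\vartheta$-exact.
\end{proof}

\section{Morse-Novikov cohomology of other LCK surfaces}

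For the remaining surfaces, \cite{o} relies on earlier results. Kodaira
surfaces and non-K\"ahler properly elliptic surfaces carry LCK metrics with
parallel Lee form \cite{b}, and the cohomology of a nonzero parallel one-form
on a compact manifold vanishes \cite{llmp}. Hopf and Kato surfaces fall under
the following known statement (see \cite{fp}, \cite{ad2}), which the argument
of Lemma \ref{key} also proves.

\begin{proposition}
Let $S$ be a compact complex surface such that $\pi_1(S)$ has an infinite
cyclic subgroup of finite index. If $\vartheta$ is closed and not exact, then
$b^2_\vartheta=\chi(S)$ and $b^k_\vartheta=0$ for $k\neq2$.
\end{proposition}

\begin{proof}
Passing to a smaller subgroup, we may take it to be normal. Let $g$ generate
it. On the universal cover, $\vartheta=d\varphi$ and
$e^{-\varphi}\circ g=\mu\,e^{-\varphi}$, where $\mu\neq1$ because $\vartheta$
is not exact and the index is finite. If $\xi$ is a $d_\vartheta$-closed
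one-form, then $e^{-\varphi}\xi$ has exactly one primitive $f$ with
$f\circ g=\mu f$. So $F=e^\varphi f$ is the only $g$-invariant solution of
$d_\vartheta F=\xi$. By uniqueness and normality, $F$ is
$\pi_1(S)$-invariant. Thus $b^1_\vartheta=0$, and likewise
$b^1_{-\vartheta}=0$. Now apply \eqref{four}.
\end{proof}

Hopf surfaces have $\chi=0$, so all the groups vanish. Kato surfaces have
$\pi_1=\Z$ and $\chi=b_2$, so only $H^2_\vartheta\simeq\R^{b_2}$ survives.

\begin{thebibliography}{LLMP}

\bibitem[AOT]{aot} D. Angella, A. Otiman, N. Tardini, \emph{Cohomologies of
locally conformally symplectic manifolds and solvmanifolds},
arXiv:1703.05512.

\bibitem[AD1]{ad1} V. Apostolov, G. Dloussky, \emph{Locally conformally
symplectic structures on compact non-K\"ahler complex surfaces},
arXiv:1501.02687.

\bibitem[AD2]{ad2} V. Apostolov, G. Dloussky, \emph{On the Lee classes of
locally conformally symplectic complex surfaces}, arXiv:1611.00074.

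\bibitem[Be]{b} F. Belgun, \emph{On the metric structure of non-K\"ahler
complex surfaces}, Math. Ann. \textbf{317} (2000), 1--40.

\bibitem[BW]{bw} F. Bischoff, A. Witte, \emph{Polynomial degeneration and the
Poisson geometry of truncated polynomials}, arXiv:2602.14341.

\bibitem[Bu]{bu} G. Burde, \emph{Darstellungen von Knotengruppen}, Math. Ann.
\textbf{173} (1967), 24--33.

\bibitem[Di]{d} A. Dimca, \emph{Sheaves in Topology}, Springer, 2004.

\bibitem[FP]{fp} A. Fujiki, M. Pontecorvo, \emph{Bi-Hermitian metrics on Kato
surfaces}, J. Geom. Phys. \textbf{138} (2019).

\bibitem[Ge]{ge} S. Geudens, \emph{Morse-Novikov cohomology and rigidity of
Lie affine foliations}, arXiv:2402.04633.

\bibitem[HR]{hr} S. Haller, T. Rybicki, \emph{On the group of diffeomorphisms
preserving a locally conformal symplectic structure}, Ann. Global Anal. Geom.
\textbf{17} (1999), 475--502.

\bibitem[In]{in} M. Inoue, \emph{On surfaces of class $\mathrm{VII}_0$},
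Invent. Math. \textbf{24} (1974), 269--310.

\bibitem[IO]{io} N. Istrati, A. Otiman, \emph{De Rham and twisted cohomology
of Oeljeklaus-Toma manifolds}, arXiv:1711.07847.

\bibitem[LLMP]{llmp} M. de Le\'on, B. L\'opez, J. C. Marrero, E. Padr\'on,
\emph{On the computation of the Lichnerowicz-Jacobi cohomology}, J. Geom.
Phys. \textbf{44} (2003), 507--522.

\bibitem[Mi]{m} D. Millionschikov, \emph{Cohomology with local coefficients of
solvmanifolds and Morse-Novikov theory}, arXiv:math/0203067.

\bibitem[OT]{ot} K. Oeljeklaus, M. Toma, \emph{Non-K\"ahler compact complex
manifolds associated to number fields}, Ann. Inst. Fourier \textbf{55}
(2005), 161--171.

\bibitem[Ot]{o} A. Otiman, \emph{Morse-Novikov cohomology of locally
conformally K\"ahler surfaces}, arXiv:1609.07675.

\bibitem[dR]{dr} G. de Rham, \emph{Introduction aux polyn\^omes d'un
n{\oe}ud}, Enseign. Math. (2) \textbf{13} (1967), 187--194.

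\bibitem[Tr]{t} F. Tricerri, \emph{Some examples of locally conformal K\"ahler
manifolds}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{40} (1982), 81--92.

\end{thebibliography}

\end{document}
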